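\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\KP}{\mathrm{KP}}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\Val}{\mathrm{Val}}
\newcommand{\In}{\mathrm{In}}
\newcommand{\Gen}{\mathrm{Gen}}
\newcommand{\Acc}{\mathrm{Acc}}
\newcommand{\ext}{\mathrm{ext}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\calr}{\mathcal{R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Non-monotonic inductive definitions interpret\\ reflection and stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We interpret the set theory $\KP\Pi_N$ in the theory of $\Pi^0_{N-1}$-inductive definitions, preserving numbers and stages. Consequently the two theories prove the same sentences about inductive definitions, and their minimal versions are bi-interpretable. The same holds for composite operators and for nested operators, where each level of nesting corresponds to exactly one stable set. In particular we determine the proof-theoretic ordinal of a theory of non-monotonic $\Pi^1_1$-inductive definitions.
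\end{abstract}

\section{Introduction}

Let $\KP\Pi_N$ be Kripke--Platek set theory with infinity and full foundation, $\KP\omega$, together with $\Pi_N$-reflection. For $N\geq4$, Arai \cite[Theorems 5.1 and 6.1]{A10} proved twice that each initial segment below $\Omega$ of his notation system $Od(\Pi_N)$ is wellfounded: once in a theory $\Pi^0_{N-1}$-Fix of non-monotonic inductive definitions, and once in $\KP\Pi_N$. The case $N=3$ is in \cite{A04}. The first proof uses an operator tailored to the fine structure of ordinal diagrams. The later wellfoundedness proofs for a simpler notation system (see \cite{A20}) and for $\Pi^1_1$-reflection \cite{A23} are carried out in set theory.

Here we show that the theories themselves are equivalent, so that every wellfoundedness proof in the set theory transfers. The equivalence extends beyond first order operators, and no ordinal notations enter its proof.

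The language of arithmetic has symbols for the primitive recursive functions, and $\Pi^0_0$ means bounded. A \emph{parameter} is a $Z\subseteq\omega$ with $0\notin Z$ and $1\in Z$. This normalization ensures that $Z$ is not an ordinal. Put
\[
Z\oplus X=\{1\}\cup\{2m+2:m\in Z\}\cup\{2m+3:m\in X\}.
\]
Throughout we fix $\Phi=[\Pi^0_{n_0},\ldots,\Pi^0_{n_k}]$ with $k\geq0$, $n_0\geq1$ and $n_1,\ldots,n_k\geq0$.

\begin{definition}
An operator $\Gamma$ with parameter $Z$ has \emph{stages} $\Gamma_Z^x=\bigcup_{y<x}\Gamma_Z(\Gamma_Z^y)$, with union $\Gamma_Z^\infty$. The \emph{norm} $|m|$ of $m\in\Gamma_Z^\infty$ is the least $y$ with $m\in\Gamma_Z(\Gamma_Z^y)$.
\begin{enumerate}
\item An operator of \emph{depth} $0$ is a composite $\Gamma=[\Gamma_0,\ldots,\Gamma_k]$, where $m\in\Gamma_i(X)$ is $\Pi^0_{n_i}$ in $Z,X$, and
\[
m\in\Gamma_Z(X)\iff\bigvee_{i\leq k}\Bigl(m\in\Gamma_i(X)\wedge\bigwedge_{j<i}\Gamma_j(X)\subseteq X\Bigr).
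\]
\item An operator of \emph{depth} $e+1$ is given by an operator $\Delta$ of depth $e$ and a bounded formula $\theta$, positive in its last argument:
\[
m\in\Gamma_Z(X)\iff\theta(m,Z,X,\Delta^\infty_{Z\oplus X}).
\]
\end{enumerate}
\end{definition}

\begin{definition}
The base theory has a sort of numbers and a sort of linearly ordered ordinals. Its axioms are those of PA, with induction on numbers and transfinite induction on ordinals for all formulas.

Let $Z$ be a formula defining a parameter. Then $\Fix(\Gamma,Z)$ consists of a predicate $m\in\Gamma_Z^x$, having any free ordinal variables of $Z$ as further arguments, and the \emph{stage} and \emph{closure} axioms
\[
m\in\Gamma_Z^x\leftrightarrow\exists y<x\,[m\in\Gamma_Z(\Gamma_Z^y)],
\qquad
\Gamma_Z(\Gamma_Z^\infty)\subseteq\Gamma_Z^\infty .
\]
If $\Gamma$ is built from $\Delta$, it also includes $\Fix(\Delta,Z\oplus\Gamma_Z^y)$, for a new variable $y$, and $\Fix(\Delta,Z\oplus\Gamma_Z^\infty)$.

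$\Phi^{(d)}$-Fix is the base theory with $\Fix(\Gamma,\{1\})$ for all $\Gamma$ of depth at most $d$. We omit the parameter $\{1\}$ from the notation.
\end{definition}

For $d=0$ these are the theories $\Phi$-Fix of \cite{A10}. They cover all classes considered there except $\Pi^0_0$ and $[\Pi^0_0,\Pi^0_0]$, since $[\Pi^0_0,\Pi^0_m]=\Pi^0_m$ for $m\geq1$. For $\Phi=\Pi^0_1$ the operators of depth $1$ are exactly the $\Pi^1_1$-operators, by the classical theorems of Kleene, Spector and Gandy. We therefore write $\Pi^1_1$-Fix for $(\Pi^0_1)^{(1)}$-Fix.

\begin{definition}
An \emph{admissible} set is a transitive model of $\KP\omega$. A transitive set $z$ is \emph{$\Pi_j$-reflecting on} $\mathcal X$ if each $\Pi_j$-formula true in $z$, with parameters from $z$, is true in some $z'\in z\cap\mathcal X$ containing the parameters. Let $\calr_{-1}$ be the class of transitive sets. Let $\calr_i$ consist of the admissible members of $\calr_{i-1}$ which are $\Pi_{n_i+1}$-reflecting on $\calr_{i-1}$. A \emph{stable} set is a non-empty transitive set $N\prec_{\Sigma_1}V$.

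The theory $S(\Phi,d)$ is $\KP\omega$ together with
\begin{enumerate}
\item for each $i\leq k$, the schema that $V$ is $\Pi_{n_i+1}$-reflecting on $\calr_{i-1}$;
\item the axiom that there are stable sets $N_1\in\cdots\in N_d$.
\end{enumerate}
\end{definition}

Thus $S(\Pi^0_{N-1},0)$ is $\KP\Pi_N$. Let $A\mapsto A^*$ be the natural translation of the language of $\Phi^{(d)}$-Fix into set theory, spelled out in Section~\ref{sec:set}. A \emph{stage sentence} is built by connectives and number quantifiers from arithmetical formulas, formulas $m\in\Gamma^\infty$, and comparisons of norms $\exists x(m\in\Gamma^x\wedge p\notin\Delta^x)$.

\begin{theorem}\label{th:main}
Let $d\geq0$, $F=\Phi^{(d)}\text{\rm-Fix}$ and $S=S(\Phi,d)$.
\begin{enumerate}
\item If $F\vdash A$, then $S\vdash A^*$.
\item There are an interpretation $M$ of $S+(V=L)$ in $F$ and a definable initial segment $O$ of the ordinals of $F$, containing all norms, such that $F\vdash(A^*)^M\leftrightarrow A^O$ for every sentence $A$. Here $A^O$ results from restricting the ordinal quantifiers to $O$.
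\item For each stage sentence $A$, and in particular each arithmetical sentence,
\[
F\vdash A\iff S\vdash A^*\iff S+(V=L)\vdash A^*.
\]
\item Let $\mathrm{Min}$ be $\forall x(x\in O)$. Then $F+\mathrm{Min}$ and $S+(V=L)+\mathrm{Min}^*$ are bi-interpretable.
\end{enumerate}
\end{theorem}

The main theorem of \cite{A10} on $\Pi^0_{N-1}$-Fix follows from the case $d=k=0$ and its counterpart for $\KP\Pi_N$. With $d=1$ we obtain wellfoundedness proofs by inductive definitions beyond all first order reflection; see Corollary~\ref{cor:ord}. We do not treat $\Sigma^1_1$-operators or the higher analytical classes, and we use the existing wellfoundedness proofs in set theory as they stand.

The semantic model for the theorem is due to Richter and Aczel \cite{RA}. They identified the closure ordinals of $\Pi^0_n$, composite and $\Pi^1_1$-operators with reflecting ordinals. From them we take the idea of coding $L$ along an induction and using true sentences as new notations. Formal theories of such inductions were analysed by J\"ager \cite{J01} at the inaccessible and Mahlo levels, and by Pohlers \cite{P08} for $\Pi^0_1$-operators. Part 1 for $d=0$ is the easy direction, already noted in \cite{A10} for $\KP\Pi_N$. Nested inductions were connected with reflecting and stable ordinals by Lubarsky \cite{Lu} and M\"ollerfeld \cite{Mo}. The latter showed that the full $\mu$-calculus is arithmetically equivalent to $\Pi^1_2$-$\mathrm{CA}_0$. Simmons \cite{Si} has recently related a language of non-monotonic inductions to chains of reflecting ordinals of all finite lengths. To our knowledge, the interpretations of Theorem~\ref{th:main}, which match the theories exactly at each $\Phi$ and $d$, are new.

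\medskip\noindent
{\bf Conventions}. $o(z)$ is the set of ordinals in a transitive set $z$. The letter $\xi$ ranges over ordinals and $\infty$. IH, MIH denote the induction hypothesis and the main induction hypothesis. Standard facts on KP, namely $\Sigma$-collection, $\Sigma$-recursion, collapsing and the theory of $L(Z)$, are as in \cite{Ba}.

\medskip
The paper is arranged as follows. In Section~\ref{sec:set} we define the stages in set theory and prove Theorem~\ref{th:main}.1. In Section~\ref{sec:theta} a single operator of depth $0$ is shown to generate a model of $S(\Phi,0)$. In Section~\ref{sec:nest} each further level of nesting is shown to add a stable set. In Section~\ref{sec:concl} we conclude the proof and derive the results on wellfoundedness.

\section{Stages in set theory}\label{sec:set}

\subsection{Runs}

Work in $\KP\omega$. For a function $h$ on an ordinal put $h^\beta=\bigcup_{\gamma<\beta}h(\gamma)$.

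\begin{definition}
We define $\Sigma$-formulas $\Val_\Gamma$, $\In_\Gamma$ and $\Gen_\Gamma$ by recursion on the depth.
\begin{enumerate}
\item A \emph{run} for $(\Gamma,Z)$ of length $\alpha$ is a function $h$ on $\alpha$ with $\Val_\Gamma(Z,h^\beta,h(\beta))$ for all $\beta<\alpha$. It is \emph{closed} if $\alpha=\beta+1$ and $h(\beta)\subseteq h^\beta$.
\item $\Gen_\Gamma(m,Z)$ says that $\In_\Gamma(m,Z,h^\alpha)$ for some run $h$ of some length $\alpha$.
\item For depth $0$, $\Val_\Gamma(Z,X,Y)$ is $Y=\Gamma_Z(X)$, and $\In_\Gamma(m,Z,X)$ is $m\in\Gamma_Z(X)$.
\item Let $\Gamma$ be built from $\theta$ and $\Delta$. Then $\Val_\Gamma(Z,X,Y)$ says that there is a closed run $h$ for $(\Delta,Z\oplus X)$, of length $\alpha$ say, with $Y=\{m:\theta(m,Z,X,h^\alpha)\}$. The formula $\In_\Gamma(m,Z,X)$ is $\theta(m,Z,X,\{p:\Gen_\Delta(p,Z\oplus X)\})$.
\end{enumerate}
The translation $*$ reads the two sorts as $\omega$ and $Ord$. It reads $m\in\Gamma_Z^\beta$ as $\Gen_\Gamma(m,Z)$ with the additional requirement $\alpha<\beta$.
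\end{definition}

The following facts are immediate by simultaneous induction on the depth. If $\Val_\Gamma(Z,X,Y)$, then $Y=\{m:\In_\Gamma(m,Z,X)\}$. Hence any two runs agree on their common domain, and $\Gamma_Z^\beta=h^\beta$ if $h$ is a run of length at least $\beta$. If $h$ is a closed run of length $\alpha$, then $h^\alpha=\{m:\Gen_\Gamma(m,Z)\}$. For depth $0$, runs of all lengths exist by $\Sigma$-recursion, so the stage axiom holds.

\subsection{Closure from reflection and stability}

\begin{lemma}\label{lem:refl}
Let $\Gamma$ have depth $0$. If $Z\in z\in\calr_i$ and $\alpha=o(z)$, then $\Gamma_j(\Gamma_Z^\alpha)\subseteq\Gamma_Z^\alpha$ for all $j\leq i$. Moreover $S(\Phi,0)$ proves the closure axiom for $\Gamma$ and every set parameter $Z$.
\end{lemma}

\begin{proof}
Being a run is $\Delta_0$ in $Z$, $\omega$ and the graphs of finitely many primitive recursive functions. Call a transitive set containing these \emph{adequate} if in it every ordinal has a successor and there are runs of all lengths. This is a $\Pi_2$-condition, and admissible sets containing $Z$ satisfy it.

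Let $z'$ be adequate and $\alpha'=o(z')$. For fixed $\vec p$, a bounded formula $\theta(\vec p,X)$ consults only finitely many values of $X$. So $\theta(\vec p,\Gamma_Z^{\alpha'})$ is equivalent to each of
\[
\theta(\vec p,\Gamma_Z^\beta)\text{ for cofinally many }\beta<\alpha',
\qquad
\theta(\vec p,\Gamma_Z^\beta)\text{ for all large }\beta<\alpha'.
\]
These are $\Pi_2$ and $\Sigma_2$ over $z'$, respectively. For $n_i\geq1$, use the first when the innermost quantifier of $\Gamma_i$ is universal, and the second otherwise. Then $m\in\Gamma_i(\Gamma_Z^{\alpha'})$ is $\Pi_{n_i+1}$ over $z'$, uniformly in $z'$.

We now argue by induction on $i$. Only $j=i$ needs proof. Let $m\in\Gamma_i(\Gamma_Z^\alpha)$, and reflect this statement to a $z'\in z\cap\calr_{i-1}$. If $i=0$, reflect adequacy with it. If $n_i=0$, reflect instead the $\Pi_1$-statement that the formula holds at all stages beyond a suitable fixed $\beta$. In every case $z'$ is adequate and $m\in\Gamma_i(\Gamma_Z^{\alpha'})$. By IH, $\Gamma_Z^{\alpha'}$ is closed under each $\Gamma_j$ with $j<i$. Hence $m\in\Gamma_Z^{\alpha'+1}\subseteq\Gamma_Z^\alpha$.

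The same argument with $V,\infty$ in place of $z,\alpha$ proves the last assertion.
\end{proof}

A stable set $N$ is admissible. Indeed $\omega$, pairs, unions and $\Delta_0$-definable subsets are unique solutions of $\Sigma_1$-formulas, and $N$ itself bounds in $V$ each instance of $\Delta_0$-collection in $N$. So $\Sigma$-formulas are absolute for $N$.

\begin{lemma}\label{lem:stable}
Let $\Gamma$ have depth $e$. The following are provable in $S(\Phi,0)$.
\begin{enumerate}
\item If $Z\in N_0\in\cdots\in N_e$ with all $N_j$ stable, then $N_0$ contains a closed run for $(\Gamma,Z)$.
\item Put $N_{e+1}=V$. If $Z\in N_1\in\cdots\in N_{e+1}$ with $N_1,\ldots,N_e$ stable, then the axioms $\Fix(\Gamma,Z)$ hold. If $e\geq1$, then also $\Gamma_Z^\xi\in N_2$ for every $\xi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both parts are proved by induction on $e$.

1. Let $\sigma=o(N_0)$. There is a run $h$ of length $\sigma+1$. For $e=0$ this is clear. For $e>0$, IH applied to $Z\oplus X\in N_1\in\cdots\in N_e$ shows that $\Val_\Gamma(Z,\cdot,\cdot)$ defines a total function on the subsets of $\omega$ in $N_1$, and we use $\Sigma$-recursion in $N_1$.

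If $m\in h(\sigma)$, then $\Gen_\Gamma(m,Z)$. This holds in $N_0$ by stability, so $m\in h^\sigma$. Thus $h$ is closed. By stability again, some closed run lies in $N_0$.

2. For $e=0$ use Lemma~\ref{lem:refl}. Let $e>0$, let $\Gamma$ be built from $\Delta$, and put $\sigma=o(N_1)$. By part 1 for $\Delta$, the set $N_1$ contains runs for $(\Gamma,Z)$ of every length below $\sigma$. Their union $h$ is a run of length $\sigma$. It is definable over $N_1$, so it belongs to $N_2$. By stability $\Gen_\Gamma(m,Z)$ implies $m\in h^\sigma$. Therefore $\Gamma_Z^\xi=h^{\min(\xi,\sigma)}\in N_2$.

By IH the axioms $\Fix(\Delta,Z\oplus\Gamma_Z^\xi)$ hold, and $m\in\Gamma_Z(\Gamma_Z^\xi)$ translates to $\In_\Gamma(m,Z,\Gamma_Z^\xi)$. For $\xi<\sigma$ this formula defines $h(\xi)$. For $\xi\geq\sigma$ it implies $\Gen_\Gamma(m,Z)$, and hence $m\in h^\sigma$. The stage and closure axioms follow.
\end{proof}

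Lemma~\ref{lem:stable}.2 and full foundation yield Theorem~\ref{th:main}.1.

\subsection{Standard models}

By an \emph{ambient theory} we mean any extension of the base theory with both induction schemata for its whole language. This includes $S(\Phi,0)$, via $*$. A \emph{class} is a definable collection of numbers.

A \emph{standard model} is an interpretation $M$ of $\KP\omega$ in the ambient theory, together with definable isomorphisms of $\omega^M$ with the numbers and of $Ord^M$ with an initial segment $O$ of the ordinals. We identify along these isomorphisms. By induction on numbers, primitive recursive functions are the same inside and outside $M$.

\begin{lemma}\label{lem:abs}
Let $\Gamma$ have depth $e$, and assume $\Fix(\Gamma,Z)$ in the ambient theory. Let $M$ be a standard model of $S(\Phi,0)$ in which the hypothesis of Lemma~\ref{lem:stable}.2 holds for $Z$. Then
\[
\Gamma_Z^y=(\Gamma_Z^y)^M\quad(y\in O),
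\qquad
\Gamma_Z^\xi=(\Gamma_Z^\infty)^M\quad(\xi\notin O).
\]
The same holds for every other predicate of $\Fix(\Gamma,Z)$.
\end{lemma}

\begin{proof}
We use main induction on $e$ and subsidiary transfinite induction on $y$. Suppose each stage before $y$ equals the corresponding stage $X$ of $M$. Then $\Gamma_Z(X)$ is the same inside and outside $M$. For $e=0$ this is because it is arithmetical in $Z,X$. For $e>0$ it follows from MIH, since $Z\oplus X\in N_2$ by Lemma~\ref{lem:stable}.2.

The stage axioms now give the claim for $y$, with the help of the closure axiom in $M$ when $y\notin O$. Taking unions gives the claim for $\infty$. MIH gives it for the other predicates.
\end{proof}

\section{An operator generating a reflecting universe}\label{sec:theta}

\subsection{The operator $\Theta$}

Tuples are coded injectively by numbers greater than $1$. Set-theoretic formulas are built from $\in$ by $\neg,\wedge,\forall$, and $s=t$ abbreviates mutual inclusion. As in the usual ramified language for $L$, we use the following \emph{terms}. The \emph{basic} terms are $\bar m$ for $m\in\omega$, and $\dot Z$. The others have the form $[w,\varphi]$. Here $w$ is a number, called a \emph{label}, and $\varphi(u)$ is a formula with no free variable but $u$, in which earlier terms may occur as constants.

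Write $v<_Xw$ for $\la0,v,w\ra\in X$. A term is an \emph{$X$-name} if, for each of its subterms $[w,\varphi]$, we have $w\in X$ and $v<_Xw$ for all labels $v$ occurring at any depth in $\varphi$. It is \emph{below $w$} if $v<_Xw$ for all its labels $v$. An \emph{$X$-item} is a pair $(w,\varphi)$, where $w\in X$ and $\varphi$ is a sentence whose terms are $X$-names below $w$. All these notions are bounded in $X$.

For a term $r$ and a number $v$, let $r^v(u)$ be $\varphi(u)$ if $r=[v',\varphi]$ and not $v'<_Xv$. Otherwise let $r^v(u)$ be $u\in r$. Each $X$-item has \emph{premises} and a \emph{truth condition}.
\begin{enumerate}
\item[(i)] $(w,\neg\varphi)$ has the premise $(w,\varphi)$. The condition is that this premise is not true.
\item[(ii)] $(w,\varphi\wedge\psi)$ has the premises $(w,\varphi)$ and $(w,\psi)$. The item $(w,\forall u\,\varphi(u))$ has the premises $(w,\varphi(t))$ for all $X$-names $t$ below $w$. The condition is that all premises are true.
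\item[(iii)] For basic $s,t$, the item $(w,s\in t)$ has no premise. The condition is that $s$ is some $\bar m$, and either $t=\bar p$ with $m<p$, or $t=\dot Z$ with $m\in Z$.
\item[(iv)] Suppose $s,t$ are not both basic. Let $v$ be the outermost label of $t$, unless $t$ is basic or that label is $<_X$ the outermost label of $s$. In these cases let $v$ be the outermost label of $s$. Then $(w,s\in t)$ has the single premise
\[
\bigl(v,\ \exists a\,[t^v(a)\wedge\forall u(u\in a\leftrightarrow s^v(u))]\bigr),
\]
and the condition is that this premise is true.
\end{enumerate}

A $\Pi_{n+1}$-sentence $\varphi$ consists of $n$ alternating quantifier blocks followed by a $\Sigma_1$-formula $\sigma$ or by its negation. Let $X\Vdash\varphi$ say that the terms of $\varphi$ are $X$-names, and that $\varphi$ holds when the blocks range over tuples of $X$-names and each instance of $\sigma$ is read as $\la3,0,\sigma\ra\in X$. For fixed $n$ this relation is $\Pi^0_n$.

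\begin{definition}
$\Theta_0(X)$ consists of the following numbers.
\begin{enumerate}
\item[(a)] $1$.
\item[(b)] $\la0,v,w\ra$, if $v\in X$ and $w\notin X$.
\item[(c)] $\la1,c\ra$, if $c$ is an $X$-item and $\la1,c'\ra\in X$ for all its premises $c'$.
\item[(d)] $\la2,c\ra$, if $c$ is as in (c) and its truth condition holds when `$c'$ is true' is read as $\la2,c'\ra\in X$.
\item[(e)] $\la3,p,\sigma\ra$, if $\la2,(p,\sigma)\ra\in X$ or $\la3,p+1,\sigma\ra\in X$.
\item[(f)] $\la4,\varphi\ra$, if $X$ is ready, $\varphi$ is a $\Pi_{n_0+1}$-sentence and $X\Vdash\varphi$.
\end{enumerate}
Here $X$ is \emph{ready} if $1\in X$, $v<_X0$ for all $v\in X$, $\la1,c\ra\in X$ for all $X$-items $c$, and $X$ is closed under clause (e).

For $0<i\leq k$, let $\Theta_i(X)$ consist of the $\la4+i,\varphi\ra$ such that $\varphi$ is a $\Pi_{n_i+1}$-sentence and $X\Vdash\varphi$. Put $\Theta=[\Theta_0,\ldots,\Theta_k]$.
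\end{definition}

Clauses (a)--(e) and readiness are $\Pi^0_1$. Hence $\Theta_i$ is $\Pi^0_{n_i}$, and $\Theta$ has depth $0$. Clause (e) performs an existential search in finitely many quantifier-free steps. This saves the quantifier that separates $\Pi^0_n$ from $\Pi_{n+1}$.

For the rest of this section we assume $\Fix(\Theta,Z)$ in an ambient theory, and omit the subscript $Z$. Let $O$ be the collection of norms of elements of $\Theta^\infty$. An \emph{item} is a $\Theta^\infty$-item. An item $c$ is \emph{true} if $\la2,c\ra\in\Theta^\infty$.

\begin{lemma}\label{lem:basic}
Let $X=\Theta^\xi$.
\begin{enumerate}
\item If $w\in X$, then $v<_Xw$ iff $v\in\Theta^{|w|}$.
\item $O$ is a non-empty initial segment of the ordinals with no last element.
\item If $\la1,c\ra\in X$, then the following are equivalent: $\la2,c\ra\in X$; $c$ is true; the truth condition of $c$ holds.
\item If $\Theta_0(X)\subseteq X$, then $X$ is ready. In particular $\Theta^\infty$ is ready.
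\end{enumerate}
\end{lemma}

\begin{proof}
1. If clause (b) yields $\la0,v,w\ra$ at stage $y$, then $|v|<y\leq|w|$. Conversely, if $v\in\Theta^{|w|}$, then it does so at stage $|w|<\xi$.

2. If $\Theta(\Theta^y)\subseteq\Theta^y$, then by transfinite induction all later stages equal $\Theta^y$. So $O$ is an initial segment. It contains $|1|=0$. The number $0$ never enters. Hence for each $v\in\Theta^\infty$ the closure axiom gives $\la0,v,0\ra\in\Theta^\infty$, and this element has a larger norm than $v$.

3. We use induction on $y=|\la1,c\ra|$. By part 1, the premises $c'$ of $c$ are the same at all stages from $y$ on, and $\la1,c'\ra\in\Theta^y$ for each of them. By IH, at all these stages $\la2,c'\ra$ is present iff $c'$ is true. Clause (d) applies to $c$ at no stage before $y$. From $y$ on, it applies at all stages or at none, according as the truth condition holds or fails.

4. By part 1, premises of $X$-items are $X$-items, and $|v|<|w|$ in case (iv). So $\la1,(w,\varphi)\ra\in X$ follows by main induction on $|w|$ and subsidiary induction on the number of logical symbols of $\varphi$ outside terms. The other requirements are clear.
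\end{proof}

\subsection{The structures $D_\xi$}

From now on $\xi\in O\cup\{\infty\}$. Let $D_\xi$ be the class of $\Theta^\xi$-names. By Lemma~\ref{lem:basic}.1, the names below $w$ are those in $D_{|w|}$. The class $D_0$ consists of the basic terms, unions are taken at limits, and $D_{y+1}$ adds to $D_y$ the terms $[w,\varphi]$ with $|w|=y$ and all terms of $\varphi$ in $D_y$.

The truth of an atomic item $(w,s\in t)$ does not depend on $w$. We write $sEt$ when it is true. By Lemma~\ref{lem:basic}, the true items $(w,\varphi)$ obey Tarski's clauses for the structure $(D_{|w|},E)$. By induction on $\varphi$, they depend on $w$ only through $|w|$. This defines $D_y\models\varphi$ for $y\in O$ and all codes $\varphi$. Assertions about $D_\infty\models\varphi$ are schematic in the formula $\varphi$.

\begin{lemma}\label{lem:ext}
Having the same $E$-members is a congruence on $D_\xi$. Modulo this congruence, $D_\xi$ is an end extension of each $D_y$ with $y<\xi$, and the members of a name $[w,\varphi]$ are the $r\in D_{|w|}$ with $D_{|w|}\models\varphi(r)$.
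\end{lemma}

\begin{proof}
We use transfinite induction. The structure $D_0$ is a copy of the transitive set $\omega\cup\{Z\}$. The assertions pass to unions of chains of end extensions.

For the successor step let $|v|=y$. For $t\in D_{y+1}$ put
\[
\ext(t)=\{r\in D_y:D_y\models t^v(r)\}.
\]
By IH and induction on formulas, $\ext(t)$ is closed under the congruence of $D_y$. For $s,t\in D_{y+1}$ we have
\begin{equation}\label{eq:E}
sEt\iff\exists a\in\ext(t)\,[\ext(a)=\ext(s)].
\end{equation}
If $s$ or $t$ is new, this is condition (iv). Otherwise it follows from IH.

By \eqref{eq:E}, for $r\in D_y$ we have $rEt$ iff $r\in\ext(t)$. So names with the same members have the same $\ext$. Conversely, by \eqref{eq:E}, names with the same $\ext$ have the same members and belong to the same names. Thus equality in $D_{y+1}$ is equality of $\ext$, it is a congruence, and it extends the equality of $D_y$. By \eqref{eq:E} once more, each member of $t$ is equal to an element of $\ext(t)$.
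\end{proof}

It follows that $\Delta_0$-formulas are absolute between the structures $D_\xi$. Also $\mathsf L_w:=[w,u=u]$ names a transitive set whose members are the elements of $D_{|w|}$.

\begin{lemma}\label{lem:force}
Let $X=\Theta^\xi$ be ready. Then $D_\xi=\bigcup_{w\in X}D_{|w|}$. For a $\Sigma_1$-sentence $\sigma$ with terms in $D_\xi$,
\[
\la3,0,\sigma\ra\in X\iff D_\xi\models\sigma .
\]
Hence $X\Vdash\varphi$ iff $D_\xi\models\varphi$, for each $\Pi_{n+1}$-sentence $\varphi$ with terms in $D_\xi$.
\end{lemma}

\begin{proof}
The first assertion holds because $X$ is non-empty and has no element of largest norm.

By induction on norms, $\la3,p,\sigma\ra\in X$ implies $\la2,(w,\sigma)\ra\in X$ for some $w$. Then $w\in X$ and $D_{|w|}\models\sigma$, so $D_\xi\models\sigma$.

Conversely, suppose $D_\xi\models\sigma$. Then $(w,\sigma)$ is a true $X$-item for some $w$. By readiness and Lemma~\ref{lem:basic}.3, $\la2,(w,\sigma)\ra\in X$. Closure under (e) gives $\la3,p,\sigma\ra\in X$ for $p=w,w-1,\ldots,0$.
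\end{proof}

\subsection{Adequacy of $\Theta$}

\begin{theorem}\label{th:base}
$D_\infty$ is a standard model of $S(\Phi,0)$ containing $Z$.
\end{theorem}

\begin{proof}
Call $\xi$ \emph{$i$-closed} if $\Theta_j(\Theta^\xi)\subseteq\Theta^\xi$ for all $j\leq i$. Every $\xi$ is $(-1)$-closed. The closure axiom gives, successively for $i=0,\ldots,k$, that $\infty$ is $i$-closed.

\smallskip\noindent
{\bf Claim 1}. Let $i\geq0$, let $\xi$ be $i$-closed, and let $D_\xi\models\varphi$ for a $\Pi_{n_i+1}$-sentence $\varphi$. Then there is a $w\in\Theta^\xi$ such that $|w|$ is $(i-1)$-closed, the terms of $\varphi$ are in $D_{|w|}$, and $D_{|w|}\models\varphi$.

\smallskip
Put $w=\la4+i,\varphi\ra$. By Lemmata \ref{lem:basic}.4 and \ref{lem:force}, $w\in\Theta_i(\Theta^\xi)\subseteq\Theta^\xi$. Only $\Theta_i$ produces numbers of this form. So $w\in\Theta_i(\Theta^{|w|})$, and $|w|$ is $(i-1)$-closed by the definition of a composite operator. The stage $\Theta^{|w|}$ is ready, by clause (f) if $i=0$ and by Lemma~\ref{lem:basic}.4 otherwise. Lemma~\ref{lem:force} yields $D_{|w|}\models\varphi$. This proves Claim 1.

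\smallskip\noindent
{\bf Claim 2}. If $\xi$ is $0$-closed, then $D_\xi\models\KP\omega$.

\smallskip
Extensionality is in Lemma~\ref{lem:ext}. Finitely many given names lie in some $D_{|w|}$ with $w\in\Theta^\xi$. Their pairs, unions and $\Delta_0$-definable subsets then have names $[w,\psi]$. The name $[1,\text{`$u$ is an ordinal'}]$ has exactly the $\bar m$ as members, so it is $\omega$.

For foundation, take a name satisfying a given formula in the least possible $D_y$. If $y>0$, then $y$ is a successor and all members of the name have names in the preceding structure. If $y=0$, take the least numeral satisfying the formula, or $\dot Z$ if there is none.

Finally, the hypothesis of $\Delta_0$-collection is $\Pi_2$. By Claim 1 it holds in some $\mathsf L_w\in D_\xi$, which is the required bound. This proves Claim 2.

\smallskip
So $M=D_\infty$ satisfies $\KP\omega$. The map $m\mapsto\bar m$ is an isomorphism onto $\omega^M$, and $\dot Z$ names $Z$. By induction on formulas, the satisfaction relation of $\mathsf L_w$ as defined in $M$ agrees with that of $D_{|w|}$. By Claims 1 and 2 and induction on $i$, we get $M\models\mathsf L_w\in\calr_i$ whenever $|w|$ is $i$-closed. Claim 1 for $\xi=\infty$ now gives the reflection schemata of $S(\Phi,0)$.

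It remains to identify the ordinals. For $y=|w|$ let $\rho_y$ be the ordinal $o(\mathsf L_w)$ of $M$. It has a name in $D_{y+1}$, so $y\mapsto\rho_y$ is strictly increasing, and $\rho_0=\omega$. An infinite ordinal $\alpha$ of $M$ first has a name in some $D_{y+1}$. Then $\alpha\subseteq\rho_y$ and $\alpha\notin\rho_y$, so $\alpha=\rho_y$. Thus $O$ is isomorphic to the infinite ordinals of $M$. These are isomorphic to $Ord^M$ through $\alpha\mapsto\omega+\alpha$.
\end{proof}

\begin{lemma}\label{lem:val}
Let the ambient theory be $S(\Phi,0)$, and let $Z$ be a set. There is a definable isomorphism $\val$ of $D_\infty$, modulo its equality, onto a transitive class, with $\val(\bar m)=m$ and $\val(\dot Z)=Z$.
\end{lemma}

\begin{proof}
$\Fix(\Theta,Z)$ holds by Lemma~\ref{lem:refl}. Each $D_y$ is a set, and truth of items is $\Delta_1$ by Lemma~\ref{lem:basic}.3 and \ref{lem:basic}.4. By $\Sigma$-recursion on $|w|$ put
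\[
\val([w,\varphi])=\{\val(r):r\in D_{|w|},\ D_{|w|}\models\varphi(r)\}.
\]
By induction on $y$, using \eqref{eq:E}, the map $\val$ preserves and reflects membership and equality on $D_y$. Its range is clearly transitive.
\end{proof}

\section{Nested operators and stable sets}\label{sec:nest}

Fix a universal $\Sigma_1$-formula $\mathrm{Tr}(m,Z)$, and write $Z'$ for the class $\{m:\mathrm{Tr}(m,Z)\}$. For every $\Sigma_1$-formula $\psi(m,Z)$ there is a primitive recursive $f$ such that $\KP\omega$ proves $\psi(m,Z)\leftrightarrow f(m)\in Z'$. In particular there is a primitive recursive $j$ such that, provably for all sets $Z,X$,
\begin{equation}\label{eq:j}
m\in Z'\iff j(m)\in(Z\oplus X)'.
\end{equation}

\subsection{Two facts on $L(Z)$}

The next two lemmata are formal versions of well-known facts, cf.\ \cite[Chapter V]{Ba}. They are proved in $S(\Phi,0)$.

\begin{lemma}\label{lem:L}
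$L(Z)$ satisfies $S(\Phi,0)$. If $N\ni Z$ is stable, then $N\cap L(Z)=L_{o(N)}(Z)$, and this set is stable in $L(Z)$.
\end{lemma}

\begin{proof}
Membership in $L(Z)$ is $\Sigma_1$. Hence relativization to $L(Z)$ preserves the classes $\Sigma_n$ and $\Pi_n$ for $n\geq1$. This gives the second assertion.

It also gives, by induction on $i\geq0$, that $Z\in z\in\calr_i$ implies $L_{o(z)}(Z)\in\calr_i$. To see this, reflect the relativized formula to $z'\in\calr_{i-1}$ and pass to $L_{o(z')}(Z)$. When $i=0$, reflect with it the $\Pi_2$-statement that there is no largest ordinal and that the hierarchy of the $L_\beta(Z)$ exists up to every ordinal. The same argument applies to $V$ in place of $z$, and the classes $\calr_i$ are absolute for $L(Z)$.
\end{proof}

\begin{lemma}\label{lem:hull}
Let $P$ be $V$ or a stable set, and suppose that $Z$ and $Z'$ are elements of $P$. Then some $H\in P\cap L(Z)$ contains $Z$ and is stable in $L(Z)$.
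\end{lemma}

\begin{proof}
Enumerate the $\Sigma_1$-formulas as $\varphi_p(u,Z)$. Let $J$ consist of the $p$ such that $\varphi_p$ has a solution in $L(Z)$. This is a $\Sigma_1$-condition, so $J$ is reducible to $Z'$ and $J\in P$. By $\Sigma$-collection in $P$, some $L_\gamma(Z)\in P$ contains solutions and witnesses for all $p\in J$. Hence $J\in P\cap L(Z)$.

The canonical well ordering of $L(Z)$ yields a function $p\mapsto a_p$ on $J$, which is $\Sigma_1$ in $Z$ and chooses a solution of $\varphi_p$. By Lemma~\ref{lem:L} and $\Sigma$-replacement in $P\cap L(Z)$, its range $H$ belongs to $P\cap L(Z)$.

Each $a_p$ is the unique solution in $L(Z)$ of a $\Sigma_1$-formula with parameter $Z$. Substituting these definitions, we see that each $\Sigma_1$-formula with parameters in $H$ that has a solution in $L(Z)$ has one in $H$. So $H\prec_{\Sigma_1}L(Z)$.

Since $\omega\cup\{Z\}\subseteq H$, the transitive collapse $\pi$ of $H$ fixes $Z$. The set $\pi(a_p)$ satisfies the $\Sigma_1$-definition of $a_p$ in $\pi[H]$, and hence in $L(Z)$. So $\pi(a_p)=a_p$, and $H$ is transitive.
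\end{proof}

\subsection{Adding one stable set}

The idea of the induction step is as follows. The outer operator collects the $\Sigma_1$-truths about $Z$ in the model which the inner operator builds over the current stage. When it closes, it has produced the whole $\Sigma_1$-theory of $Z$ in a model of which that theory is an element.

\begin{theorem}\label{th:nest}
For each $d$ there are an operator $\Gamma$ of depth $d$ and a primitive recursive $f$ with the following properties.
\begin{enumerate}
\item $S(\Phi,0)$ proves $\Gen_\Gamma(f(m),Z)\to m\in Z'$ for all set parameters $Z$.
\item In any ambient theory with $\Fix(\Gamma,Z)$ there is a standard model $M$ of $S(\Phi,d)$ containing $Z$, with $Z\in N_1$ if $d>0$, such that
\[
M\models m\in Z'\ \Longrightarrow\ f(m)\in\Gamma_Z^\infty.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
We use induction on $d$. For $d=0$ take $\Gamma=\Theta$, $M=D_\infty$ and $f(m)=\la3,0,\mathrm{Tr}(\bar m,\dot Z)\ra$. By Lemma~\ref{lem:force}, $f(m)\in\Theta_Z^\infty$ iff $D_\infty\models m\in Z'$. Part 2 follows from Theorem~\ref{th:base}. Part 1 follows from Lemma~\ref{lem:val}, since $\Sigma_1$-formulas persist upwards from transitive classes.

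Suppose that $\Delta$ and $g$ work for $d$. Put $f(m)=\la1,m\ra$ and
\[
\Gamma_Z(X)=\{\la0,v,w\ra:v\in X,\ w\notin X\}\cup\{\la1,m\ra:g(j(m))\in\Delta^\infty_{Z\oplus X}\}.
\]
This operator has depth $d+1$.

1. If $\Gen_\Gamma(f(m),Z)$, then $\Gen_\Delta(g(j(m)),Z\oplus X)$ for some set $X$. By IH and \eqref{eq:j}, $m\in Z'$.

2. Let $X=\Gamma_Z^\infty$. Since $\Fix(\Delta,Z\oplus X)$ holds, IH gives a standard model $K$ of $S(\Phi,d)$, with stable sets $N_1\in\cdots\in N_d$. Put $P=N_1$ if $d>0$, and $P=K$ otherwise. Then $Z\oplus X\in P$. We claim that
\begin{equation}\label{eq:jump}
K\models m\in Z'\iff\la1,m\ra\in X.
\end{equation}

Suppose $K\models m\in Z'$. By \eqref{eq:j} and IH, $g(j(m))\in\Delta^\infty_{Z\oplus X}$. So $\la1,m\ra\in\Gamma_Z(X)$, and $\Gamma_Z(X)\subseteq X$ by the closure axiom.

Conversely, suppose $w=\la1,m\ra\in X$, and let $Y=\Gamma_Z^{|w|}$. Then $g(j(m))\in\Delta^\infty_{Z\oplus Y}$. As in Lemma~\ref{lem:basic}.1, $Y=\{v:\la0,v,w\ra\in X\}$. Hence $Z\oplus Y\in P$. The axioms $\Fix(\Delta,Z\oplus Y)$ are part of $\Fix(\Gamma,Z)$, so Lemma~\ref{lem:abs} yields
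\[
K\models\Gen_\Delta(g(j(m)),Z\oplus Y).
\]
By part 1 for $\Delta$, applied in $K$, and by \eqref{eq:j}, we get $K\models m\in Z'$. This proves \eqref{eq:jump}.

By \eqref{eq:jump}, the class $Z'$ of $K$ is an element of $P$. Let $M=L(Z)^K$. It is a standard model of $S(\Phi,0)$ by Lemma~\ref{lem:L}. By Lemmata \ref{lem:L} and \ref{lem:hull} it has a chain of $d+1$ stable sets
\[
H\in N_1\cap M\in\cdots\in N_d\cap M
\]
with $Z\in H$. Finally, if $M\models m\in Z'$, then $K\models m\in Z'$, and $f(m)\in X$ by \eqref{eq:jump}.
\end{proof}

Unwinding the recursion, $M$ is an inner model, with the same ordinals, of the structure $D_\infty$ generated by $\Theta$ from one parameter $W$. This $W$ is obtained from $Z$ by joining to it $d$ sets of the form $\Gamma^\infty$.

\section{Wellfoundedness proofs (concluded)}\label{sec:concl}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Part 1 was proved in Section~\ref{sec:set}.

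2. Apply Theorem~\ref{th:nest} in $F$ with $Z=\{1\}$, and let $M$ be the constructible universe of the resulting model. By Lemma~\ref{lem:L}, $M$ is a standard model of $S+(V=L)$. Its ordinals are identified with the segment $O$ of norms for $\Theta_W$. Lemma~\ref{lem:abs} applies to every operator of depth at most $d$. It shows that all norms lie in $O$, and that the structure defined in $M$ by $*$ is the ambient structure restricted to $O$. Hence $(A^*)^M\leftrightarrow A^O$.

3. The segment $O$ contains all norms and has no last element. So $F\vdash A\leftrightarrow A^O$ for each stage sentence $A$. By part 2, $S+(V=L)\vdash A^*$ implies $F\vdash A$. The remaining implications follow from part 1.

4. In $F+\mathrm{Min}$, the proof of part 2 gives a definable isomorphism between the ambient structure and the structure defined in $M$ by $*$. In particular $M\models\mathrm{Min}^*$.

Conversely, work in $S+(V=L)+\mathrm{Min}^*$. The translation $*$ interprets $F+\mathrm{Min}$, and $W$ is a set by Lemma~\ref{lem:stable}.2. By Lemma~\ref{lem:val}, $\val$ maps $D_\infty$ isomorphically onto a transitive class. The ordinals of this class are isomorphic to $O=Ord$, so it contains all ordinals. Therefore $\val$ maps $M=L^{D_\infty}$ isomorphically onto $L=V$.
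\end{proof}

\begin{cor}\label{cor:wf}
Suppose $(\Phi,d)\neq(\Pi^0_1,0)$, and let $\prec$ be a primitive recursive relation. Then $S(\Phi,d)$ proves that $\prec$ is wellfounded iff $\Phi^{(d)}$-{\rm Fix} proves transfinite induction along $\prec$ for all formulas.
\end{cor}

\begin{proof}
Let $\Acc(X)=\{m:\forall p\prec m\,(p\in X)\}$. This is a $\Pi^0_1$-operator. Let $A$ be the stage sentence $\forall m(m\in\Acc^\infty)$.

In $\Phi^{(d)}$-Fix, $A$ implies the schema of transfinite induction along $\prec$, by induction on stages. The schema implies $A$ by the closure axiom.

In $S(\Phi,d)$, $A^*$ implies that $\prec$ is wellfounded. For the converse, note that $S(\Phi,d)$ proves the existence of an admissible set $z$. This is clear if $d>0$ or $k>0$. If $n_0\geq2$, reflect the $\Pi_3$-sentence characterizing admissible sets \cite[Theorem 2.4]{RA}. By $\Sigma$-collection in $z$, the operator $\Acc$ closes at $o(z)$. So $\Acc^\infty$ is a set, and its complement has no $\prec$-minimal element. Hence wellfoundedness implies $A^*$.

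Now apply Theorem~\ref{th:main}.3.
\end{proof}

For the last corollary we recall the results of \cite[Theorems 1.1 and 1.2]{A23}. Let $T$ be $\KP\omega$ plus the existence of a stable set. In the notation system $OT(\Pi^1_1)$ put $\alpha_n=\psi_\Omega(\omega_n(\mathbb S^++1))$, so that $\sup_n\alpha_n=\psi_\Omega(\varepsilon_{\mathbb S^++1})$. Then $T$ proves wellfoundedness up to each $\alpha_n$. Moreover, each $\Sigma_1$-sentence which $T$ proves to hold in $L_{\omega_1^{CK}}$ holds in some $L_{\alpha_n}$.

\begin{cor}\label{cor:ord}
\begin{enumerate}
\item For $N\geq3$, the theories $\Pi^0_{N-1}$-{\rm Fix} and $\KP\Pi_N$ prove the same stage sentences, and the wellfoundedness of the same primitive recursive relations.
\item $\Pi^1_1$-{\rm Fix} has the same arithmetical theorems as $T$, and proves wellfoundedness up to each $\alpha_n$. The supremum of the order types of its provable primitive recursive well orderings is $\psi_\Omega(\varepsilon_{\mathbb S^++1})$.
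\item $[\Pi^0_1,\Pi^0_0]^{(1)}$-{\rm Fix} has the same arithmetical theorems as $\KP i$ plus the existence of a stable set, the theory analysed by Rathjen \cite{R05}.
\end{enumerate}
\end{cor}

\begin{proof}
Part 1 is the case $d=k=0$ of Theorem~\ref{th:main}.3 and Corollary~\ref{cor:wf}.

For part 2, $S(\Pi^0_1,1)$ extends $T$. Conversely, $T$ proves that $L$ satisfies $S(\Pi^0_1,1)$, because $\KP\omega+(V=L)$ proves $\Pi_2$-reflection. So the arithmetical theorems agree, and Corollary~\ref{cor:wf} gives the lower bound.

For the upper bound, suppose $\Pi^1_1$-Fix proves transfinite induction along a well ordering $\prec$. Then $T$ proves $\forall m(m\in\Acc^\infty)$ in $L$. By $\Sigma$-collection it proves that $\prec$ has a rank function in $L_{\omega_1^{CK}}$. Such a function therefore lies in some $L_{\alpha_n}$, and the order type of $\prec$ is at most $\alpha_n$.

For part 3, recall that $\KP i$ is $\KP\omega$ plus the axiom that every set belongs to an admissible set. The theory $S([\Pi^0_1,\Pi^0_0],1)$ extends $\KP i$ plus a stable set. The latter theory proves that $L$ satisfies the former, since admissible levels of $L$ belong to $\calr_0$ and $\Pi_1$-formulas persist downwards. Apply Theorem~\ref{th:main}.3.
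\end{proof}

\end{document}
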